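\documentclass[11pt]{amsart}

\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\title[Multiplier sequences and a missing coefficient]{Multiplier Sequences for Polynomials with a Missing Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{\sc Conjecture}
\newtheorem{qn}[thm]{\sc Question}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

\begin{document}

\begin{abstract}
We characterize, by a single test polynomial, the nonnegative sequences which preserve real-rootedness on the polynomials whose $j^{th}$ coefficient vanishes. The case $j=1$ proves, in every degree, the conjecture of Blekherman, Lindberg and Shu on zero-sum hyperbolicity preservers, and so classifies the hook-shaped symmetric hyperbolic polynomials. We also show that hyperbolicity of any symmetric form of degree $d\geq 4$ can be tested at points with at most $\lfloor d/2\rfloor+1$ distinct coordinates, and that this bound is sharp.
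\end{abstract}
\maketitle

\section{Introduction}

A real sequence $\gamma=\{\gamma_k\}$ acts on polynomials by $T_\gamma[x^k]=\gamma_kx^k$. It is a \textit{multiplier sequence} if $T_\gamma$ sends real-rooted polynomials to real-rooted polynomials. The classical theory rests on two results. In the first, the \textit{Laguerre-P\'olya class} consists of the locally uniform limits of real-rooted polynomials.

\begin{thm}\label{PS}
\emph{(P\'olya-Schur \cite{PS}; see also Chapter VIII of \cite{Levin})} For a real sequence $\{a_k\}_{k=0}^\infty$, the polynomials $\sum_{k}\binom nk a_kx^k$, $n\geq 1$, are all real-rooted if and only if $\sum_k a_kx^k/k!$ is an entire function in the Laguerre-P\'olya class. If all $a_k\geq0$, this happens if and only if $\{a_k\}_{k=0}^\infty$ is a multiplier sequence.
\end{thm}

\begin{thm}\label{Sz}
\emph{(Schur-Szeg\H o \cite{Sz}; see also Theorem 3.7 in \cite{CC})} Let $a_0,\dots,a_n\geq 0$. If $\sum_{k=0}^n\binom nk a_kx^k$ and $\sum_{k=0}^n p_kx^k$ are real-rooted, then so is $\sum_{k=0}^n a_kp_kx^k$.
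\end{thm}

Borcea and Br\"and\'en \cite{BB} extended these theorems to arbitrary linear operators. Forg\'acs and Piotrowski \cite{FP} studied operators which are diagonal in a generalized Laguerre basis, and Br\"and\'en and Ottergren \cite{BO} completed that classification. In all of this work the operator has to preserve real-rootedness on a full space of polynomials.

Here we ask that it do so only on a hyperplane. For $n\geq1$ and $0\leq j\leq n$, let $V_{n,j}$ be the space of real polynomials of degree at most $n$ with no $x^j$ term. We call $\gamma=\{\gamma_k : 0\leq k\leq n,\ k\neq j\}$ an \textit{$(n,j)$-multiplier sequence} if $T_\gamma[p]$ is real-rooted for every real-rooted $p\in V_{n,j}$. One such $p$ is $(j-xD)(1+x)^n$, where $D=d/dx$, and we denote its image by
\begin{equation}\label{test}
g_\gamma(x):=T_\gamma\left[(1+x)^{n-1}\bigl(j-(n-j)x\bigr)\right]=\sum_{k\neq j}(j-k)\binom nk\gamma_kx^k .
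\end{equation}

The case $j=1$ comes from the theory of hyperbolic polynomials. Let $\one=(1,\dots,1)$. A form $\Phi$ on $\R^n$ is \textit{hyperbolic} (with respect to $\one$) if $\Phi(\one)\neq0$ and $\tau\mapsto\Phi(v+\tau\one)$ is real-rooted for all $v\in\R^n$. A symmetric form is \textit{hook-shaped} if it can be written as $\sum_{k=0}^d c_ke_1^{d-k}e_k$, where $e_k$ is the $k^{th}$ elementary symmetric polynomial. Blekherman, Lindberg and Shu identified the hook-shaped hyperbolic forms with the diagonal maps that preserve real-rootedness of polynomials whose zeros sum to zero. They proposed the following characterization, in which $0$ may be given either sign.

\begin{conj}\label{BLSconj}
(Blekherman-Lindberg-Shu \cite{BLS}) Let $2\leq d\leq n$. On the polynomials of degree at most $n$ with no $t^{n-1}$ term, define $T[t^{n-k}]=\gamma_kt^{d-k}$, where $\gamma_0\neq 0$ and $\gamma_k=0$ for $k>d$. Then $T$ preserves real-rootedness if and only if $T[(t-1)^{n-1}(t+n-1)]$ has only real zeros, $d-1$ of which have the same sign.
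\end{conj}

The conjecture is proved in \cite{BLS} for $d\leq4$, where every such map extends to a preserver on all polynomials of degree at most $n$. It is also shown there that an extension need not exist once $d\geq5$, so the theorems above do not apply. We know of no earlier proof in those degrees.

We show that for \emph{every} $j$, a nonnegative sequence is an $(n,j)$-multiplier sequence if and only if $g_\gamma$ is real-rooted (Theorem \ref{main}). Conjecture \ref{BLSconj} follows in Theorem \ref{zerosum}. The same method applies to symmetric forms which are not hook-shaped. In \cite{BLS} the test for hyperbolicity in degree $d$ is reduced to points with at most $d-1$ distinct coordinates. We lower this number to $\lfloor d/2\rfloor+1$ (Theorem \ref{half}) and show that it cannot be lowered further (Proposition \ref{sharp}).

Our argument resembles one in Section 4 of \cite{FP}. Forg\'acs and Piotrowski perturb a polynomial with simple zeros along the line $L_n^{(\alpha)}+bL_{n-2}^{(\alpha)}$, and they obtain an inequality for the sequence from the extremal real-rooted member of that line. We perturb the test polynomial $g_\gamma$ itself, and choose it to be extremal for a critical value of $T_\gamma[p]$. The fact that extremal real-rooted polynomials under a few linear constraints have few distinct zeros is taken from Riener's proof \cite{Riener} of the degree and half-degree principles of Timofte \cite{Timofte}; see also \cite{RS}.

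Throughout, the zero polynomial counts as real-rooted. We write $f_k$ for the coefficient of $x^k$ in $f$, and $\ord f$ for the order of vanishing of $f$ at $0$. Real-rootedness is preserved by differentiation, by the reversal $f\mapsto x^nf(1/x)$, and by limits in bounded degree. We also use two standard properties of a real-rooted $f$. If $f'(c)=0$ for a real $c$, then $f(c)f''(c)\leq0$ (Laguerre's inequality). If $f_k=0$ and $\ord f<k<\deg f$, then $f_{k-1}f_{k+1}<0$ (de Gua's rule).

\section{One-Sided and Binomial Sequences}

Two families of sequences can be treated by Theorem \ref{Sz} alone. The general case will be reduced to them.

\subsection{One-Sided Sequences}
Call $\gamma$ \textit{one-sided} if $\gamma_k=0$ for all $k<j$, or if $\gamma_k=0$ for all $k>j$. When $j=0$ or $j=n$, every sequence is one-sided.

\begin{prop}\label{onesided}
If $\gamma$ is nonnegative and one-sided, and $g_\gamma$ is real-rooted, then $\gamma$ is an $(n,j)$-multiplier sequence.
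\end{prop}

\begin{proof}
Reversal replaces $j$ by $n-j$, $\gamma_k$ by $\gamma_{n-k}$, and $g_\gamma(x)$ by $-x^ng_\gamma(1/x)$. We may therefore assume that $\gamma_k=0$ for $k<j$. If $j=n$ then $T_\gamma=0$, so let $m=n-j-1\geq0$. For real-rooted $p\in V_{n,j}$, both
\begin{align*}
\frac{p^{(j)}(x)}{x}&=\sum_{k>j}\frac{k!}{(k-j)!}\,p_k\,x^{k-j-1}\qquad\text{and}\\
-\frac{g_\gamma(x)}{x^{j+1}}&=\frac{n!}{m!}\sum_{k>j}\binom{m}{k-j-1}\frac{(k-j)!}{k!}\,\gamma_k\,x^{k-j-1}
\end{align*}
are real-rooted polynomials of degree at most $m$. By Theorem \ref{Sz}, so is $x^{-j-1}T_\gamma[p]$.
\end{proof}

\subsection{Binomial Sequences}

\begin{prop}\label{binomial}
Suppose that $g_\gamma(x)=Cx^a(1+yx)^{b-a-1}(1-sx)$, where $C,y,s>0$ and $0\leq a<j<b\leq n$. Then $\gamma$ is an $(n,j)$-multiplier sequence.
\end{prop}

\begin{proof}
For $a\leq k\leq b$, the coefficient of $x^k$ in $g_\gamma$ is
\[
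C\binom{b-a}{k-a}y^{k-a}\left(1-\frac{(k-a)(y+s)}{(b-a)y}\right).
\]
The last factor is linear in $k$, equals $1$ at $k=a$, and vanishes at $k=j$. Hence it is $(j-k)/(j-a)$. Comparing with \eqref{test}, we can choose $\gamma_j>0$ so that
\[
\sum_{k=0}^n\binom nk\gamma_kx^k=\frac{C}{j-a}\,x^a(1+yx)^{b-a}.
\]
Now apply Theorem \ref{Sz}.
\end{proof}

\begin{rmk}
In general the missing term cannot be filled in like this, as was observed in \cite{BLS}. Take $n=5$, $j=1$ and
\[
g_\gamma(x)=(1+x)^2(1+2x)^2(1-6x)=1-23x^2-66x^3-68x^4-24x^5,
\]
so that $\gamma$ is positive. Suppose that some choice of $\gamma_1$ made $G=\sum\binom5k\gamma_kx^k$ have only negative zeros. Then $xG'/G$ would have a nonvanishing derivative at every real point where $G\neq 0$. As $g_\gamma=G-xG'$, each double zero of $g_\gamma$ would be a zero of $G$, and then a triple one. This is impossible in degree $5$.
\end{rmk}

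\section{The polynomial $T_\gamma\left[(1+x)^{n-1}(j-(n-j)x)\right]$}

We now show that this one polynomial decides whether a nonnegative sequence is an $(n,j)$-multiplier sequence. Four lemmas are needed. The first is a version of the perturbation lemmas in \cite{FP}.

\begin{lem}\label{perturb}
Let $f\not\equiv0$ be real-rooted.
\begin{itemize}
\item[(i)] Suppose that $f=qw$, where $w$ has degree $\nu$ and simple zeros. Then $f+qr$ is real-rooted for every real polynomial $r$ with $\deg r\leq\nu$ and sufficiently small coefficients.
\item[(ii)] Suppose that $r$ is a real polynomial and $f+\epsilon r$ is real-rooted for all real $\epsilon$ near $0$. Then $r$ vanishes at every multiple zero of $f$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), the $\nu$ sign changes of $w$ persist in $w+r$. For (ii), let $f(x)=A(x-c)^m+\cdots$ with $A\neq0$ and $m\geq2$. As $\eta\downarrow0$,
\[
\eta^{-m}(f\pm\eta^mr)(c+\eta z)\longrightarrow Az^m\pm r(c).
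\]
Both limits are real-rooted, and this forces $r(c)=0$.
\end{proof}

\begin{lem}\label{critical}
Let $Q$ be a nonconstant real polynomial such that $Q'$ is real-rooted. Suppose that at each zero $c$ of $Q'$, either $Q(c)=0$ or $Q(c)Q''(c)<0$. Then $Q$ is real-rooted.
\end{lem}

\begin{proof}
Let $Q'$ have $r$ distinct zeros, of which $z$ are zeros of $Q$. We may assume $r\geq1$. The remaining $r-z$ zeros of $Q'$ are simple, and they are strict local maxima of $|Q|$. So the $z$ common zeros have total multiplicity $\deg Q-1-(r-z)$ in $Q'$, and total multiplicity $\deg Q-1-r+2z$ in $Q$.

The zeros of $Q'$ cut $\R$ into $r+1$ intervals, and $Q$ is strictly monotone on each. No interval has two zeros of $Q$ as endpoints, so $r+1-2z$ of them have none. On such an interval $|Q|$ decreases as one moves inward from a finite endpoint, and it tends to infinity at an infinite endpoint. Thus $|Q|$ is not monotone there, and $Q$ has a zero in the interior. Altogether we have found $\deg Q$ real zeros.
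\end{proof}

Until Theorem \ref{main} we assume that $1\leq j\leq n-1$. We call $p\in V_{n,j}$ \textit{generic} if it has $n$ simple real zeros and $p_k\neq0$ for all $k\neq j$, $0\leq k\leq n$.

\begin{lem}\label{dense}
Every real-rooted $p\in V_{n,j}$ is a limit of generic polynomials.
\end{lem}

\begin{proof}
It is enough to treat $p\not\equiv0$. Reversal takes generic polynomials in $V_{n,j}$ to generic polynomials in $V_{n,n-j}$, so we may assume that $\deg p>j$. Choose polynomials $P_i\to p$, each with $n$ simple real zeros. Since $p^{(j)}$ is nonconstant and vanishes at $0$, Hurwitz' theorem gives zeros $c_i$ of $P_i^{(j)}$ with $c_i\to0$. These are real by Rolle's theorem. Then $P_i(x+c_i)$ lies in $V_{n,j}$ and tends to $p$. An arbitrarily small perturbation within $V_{n,j}$ makes the other coefficients nonzero while keeping the zeros real and simple.
\end{proof}

Let $\K$ be the set of nonnegative sequences $\gamma$ such that $\sum_{k\neq j}\gamma_k=1$ and $g_\gamma$ is real-rooted. This set is compact. It contains $\gamma^\circ=(1,0,\dots,0)$, for which $g_{\gamma^\circ}$ is constant. Let $l$ be the least positive index other than $j$; that is, $l=2$ if $j=1$, and $l=1$ otherwise.

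\begin{lem}\label{structure}
Let $\gamma\in\K$ and $g=g_\gamma$.
\begin{itemize}
\item[(i)] We have $\gamma_k>0$ whenever $\ord g\leq k\leq\deg g$ and $k\neq j$.
\item[(ii)] Suppose that $\gamma_0>0$ and $\gamma\neq\gamma^\circ$. Write $g=g_0\prod_i(1+y_ix)$ and $\rho=\max_i|y_i|$. Then $|g_l|\geq g_0\rho^l/2>0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{test}, $g_k\geq0$ for $k\leq j$ and $g_k\leq0$ for $k\geq j$. So $g_{k-1}g_{k+1}<0$ can hold only for $k=j$, and (i) follows from de Gua's rule. For (ii), note that
\[
g_1^2-2g_0g_2=g_0^2\sum_iy_i^2\geq g_0^2\rho^2 .
\]
Here $g_1=0$ if $j=1$, while $g_2\geq0$ if $j\geq2$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
Assume that $(T_\gamma[f])'$ is real-rooted for all $\gamma\in\K$ and all real-rooted $f\in V_{n,j}$. Fix a generic $p$ and a real $c\neq0$, and put $Q_\gamma=T_\gamma[p]$. Then every $\gamma$ in the set
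\[
S=\{\gamma\in\K \,:\, \gamma\neq\gamma^\circ,\ Q_\gamma'(c)=0\}
\]
satisfies $Q_\gamma''(c)\neq0$ and $Q_\gamma(c)Q_\gamma''(c)\leq0$.
\end{prop}

\begin{proof}
We first show that $S$ is compact. Let $\gamma\to\gamma^\circ$ in $\K$, with $\gamma\neq\gamma^\circ$. Then $g_\gamma$ tends to a positive constant, so $\rho\to0$ in the notation of Lemma \ref{structure}. By that lemma $\gamma_l$ is at least a fixed positive multiple of $\rho^l$, whereas $\gamma_k=O(\rho^k)$ for $k>l$. Since $p_l\neq 0$,
\[
Q_\gamma'(c)=l\,p_l\gamma_lc^{l-1}+O(\rho^{l+1})\neq0
\]
for $\gamma$ close to $\gamma^\circ$. Thus $\gamma^\circ$ is not a limit point of $S$, and $S$ is compact.

Next let $\gamma\in S$, and choose $k\geq1$, $k\neq j$, with $\gamma_k>0$. Then $Q_\gamma'\not\equiv0$, because $p_k\neq0$. For small real $\epsilon$, the polynomial $p+\epsilon x^k$ is a real-rooted element of $V_{n,j}$. By our assumption, $Q_\gamma'+\epsilon k\gamma_kx^{k-1}$ is real-rooted. As $c\neq0$, Lemma \ref{perturb}(ii) shows that $c$ is a simple zero of $Q_\gamma'$. So $Q_\gamma''(c)\neq0$.

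It follows that $S$ is the union of the two compact sets
\[
S_\sigma=\{\gamma\in S \,:\, \sigma Q_\gamma''(c)>0\},\qquad \sigma=\pm1 .
\]
Fix $\sigma$ with $S_\sigma$ nonempty. We must show that $\sigma Q_\gamma(c)\leq0$ on $S_\sigma$. Among the points of $S_\sigma$ at which $\sigma Q_\gamma(c)$ is largest, let $\beta$ be one at which $\sum\beta_k^2$ is largest. We claim that $\beta$ is an $(n,j)$-multiplier sequence. Once this is known, $Q_\beta$ is real-rooted, Laguerre's inequality gives $\sigma Q_\beta(c)\leq0$, and the proof is finished.

If $\beta$ is one-sided, the claim is Proposition \ref{onesided}. So let $a=\ord g_\beta$ and $b=\deg g_\beta$ satisfy $a<j<b$. Let $\nu$ be the number of distinct nonzero zeros of $g_\beta$, let $w$ be the monic polynomial with exactly these as simple zeros, and write $g_\beta=qw$.

Suppose that $\nu\geq3$. The real polynomials $r$ with $\deg r\leq\nu$ form a space of dimension at least $4$. On it we impose three linear conditions. The first is $(qr)_j=0$, which means that $qr=g_\delta$ for a unique real sequence $\delta$. The other two are
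\[
\sum_{k\neq j}\delta_k=0\qquad\text{and}\qquad Q_\delta'(c)=0 .
\]
Take a nonzero solution $r$, so that $\delta\neq 0$. Since $x^a$ divides $q$ and $\deg(qr)\leq b$, the sequence $\delta$ is supported in $[a,b]$. For small real $\epsilon$, then, $\beta+\epsilon\delta$ is nonnegative by Lemma \ref{structure}(i), and $g_{\beta+\epsilon\delta}=g_\beta+\epsilon qr$ is real-rooted by Lemma \ref{perturb}(i). Hence $\beta+\epsilon\delta\in S_\sigma$ for small $\epsilon$ of either sign. The function $\sigma Q_{\beta+\epsilon\delta}(c)$ is affine in $\epsilon$ and has a maximum at $\epsilon=0$, so it is constant. But $\sum(\beta_k+\epsilon\delta_k)^2$ is strictly convex in $\epsilon$, which contradicts the choice of $\beta$.

Therefore $\nu\leq2$. The coefficients of $g_\beta$ change sign exactly once. By Descartes' rule of signs, $g_\beta$ has exactly one positive zero, and it is simple. The remaining $b-a-1$ nonzero zeros are negative, and they coincide because $\nu\leq2$. The claim now follows from Proposition \ref{binomial}.
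\end{proof}

\begin{thm}\label{main}
Let $n\geq1$ and $0\leq j\leq n$. A nonnegative sequence $\gamma$ is an $(n,j)$-multiplier sequence if and only if $g_\gamma$ is real-rooted.
\end{thm}

\begin{proof}
Necessity is clear from \eqref{test}. We prove sufficiency by induction on $j$, for all $n$ at once. Proposition \ref{onesided} covers $j=0$ and $j=n$, so let $1\leq j\leq n-1$.

For $\gamma\in\K$, define $\gamma^+_k=\gamma_{k+1}$ for $0\leq k\leq n-1$, $k\neq j-1$. If $g_{\gamma^+}$ is formed with the parameters $(n-1,j-1)$, then
\[
g_\gamma'=n\,g_{\gamma^+}\qquad\text{and}\qquad (T_\gamma[f])'=T_{\gamma^+}[f'] .
\]
Since $f'\in V_{n-1,j-1}$ for $f\in V_{n,j}$, the inductive hypothesis supplies the assumption of Proposition \ref{key}.

By scaling and Lemma \ref{dense}, it suffices to show that $Q=T_\gamma[p]$ is real-rooted when $\gamma\in\K$ and $p$ is generic. If $\gamma=\gamma^\circ$, then $Q$ is constant. Otherwise $Q$ is nonconstant and $Q'$ is real-rooted, and we check the condition of Lemma \ref{critical} at each zero $c$ of $Q'$.

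For $c\neq0$ the condition holds by Proposition \ref{key}. Suppose that $c=0$ and $Q(0)\neq0$. Then $\gamma_0>0$, and so $\gamma_l>0$ by Lemma \ref{structure}(ii). Since $Q'(0)=0$ and $p_l\neq0$, we must have $j=1$ and $l=2$. De Gua's rule, applied to $p$, gives
\[
Q(0)Q''(0)=2\gamma_0\gamma_2\,p_0p_2<0 .
\]
Thus $Q$ is real-rooted.
\end{proof}

Letting $n$ vary gives the analogue of Theorem \ref{PS}.

\begin{cor}\label{entire}
Fix $j\geq0$, and let $\gamma_k\geq0$ be given for all $k\geq0$, $k\neq j$. The following are equivalent.
\begin{enumerate}
\item $T_\gamma[p]$ is real-rooted for every real-rooted $p\in\R[x]$ with $p_j=0$.
\item For each $n\geq1$, the polynomial $\ds J_n(x)=\sum_{k\neq j}(j-k)\binom nk\gamma_kx^k$ is real-rooted.
\item The series $\ds\sum_{k\neq j}(j-k)\gamma_k\frac{x^k}{k!}$ is an entire function in the Laguerre-P\'olya class.
\end{enumerate}
\end{cor}

\begin{proof}
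By Theorem \ref{main}, (1) holds if and only if $J_n$ is real-rooted for all $n\geq\max\{j,1\}$. The smaller values of $n$ then follow, since $nJ_{n-1}=nJ_n-xJ_n'$ is obtained from $J_n$ by reversing, differentiating, and reversing again. The equivalence of (2) and (3) is Theorem \ref{PS}.
\end{proof}

\section{Symmetric hyperbolic polynomials}

\subsection{Hook-Shaped Forms}
When $j=1$ we can drop the assumption that $\gamma$ is nonnegative. The necessity half of the next theorem is due to Blekherman, Lindberg and Shu \cite{BLS}; we include a short proof.

\begin{thm}\label{zerosum}
Let $n\geq2$ and $\gamma_0\neq0$. A real sequence $\gamma$ is an $(n,1)$-multiplier sequence if and only if $g_\gamma$ is real-rooted and has at most one positive zero or at most one negative zero, counted with multiplicity. Consequently, Conjecture \ref{BLSconj} is true.
\end{thm}

\begin{proof}
We may take $\gamma_0=1$. Replacing $\gamma_k$ by $(-1)^k\gamma_k$ affects neither of the two conditions.

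Suppose that $g_\gamma$ is real-rooted with at most one positive zero. Since $g_\gamma$ has no linear term, we can write $g_\gamma=(1-sx)\prod_i(1+y_ix)$ with $y_i\geq0$ and $s=e_1(y)$. For $k\geq2$,
\[
(k-1)\binom nk\gamma_k=e_1(y)e_{k-1}(y)-e_k(y)\geq0 .
\]
So $\gamma$ is nonnegative, and Theorem \ref{main} applies.

Conversely, let $\gamma$ be an $(n,1)$-multiplier sequence. Then $g_\gamma=\prod_i(1+y_ix)$ with real $y_i$ summing to $0$, and $\binom n2\gamma_2=\frac12\sum y_i^2$. Thus either $g_\gamma=1$, and we are done, or $\gamma_2>0$. Applying $T_\gamma$ to $x^k(1-x^2)$ shows that
\begin{equation}\label{parity}
\gamma_k\gamma_{k+2}\geq0\qquad(2\leq k\leq n-2).
\end{equation}
Suppose that $a\geq2$, $b\geq a+2$, $\gamma_a\gamma_b\neq0$, and $\gamma_k=0$ for $a<k<b$. Then
\[
T_\gamma[x^a(1+x)^{b-a}]=\gamma_ax^a+\gamma_bx^b
\]
is real-rooted. This requires $b=a+2$ and $\gamma_a\gamma_b<0$, contrary to \eqref{parity}. Hence the indices $k\geq2$ with $\gamma_k\neq0$ form an interval beginning at $2$. By \eqref{parity}, one of $\{\gamma_k\}$ and $\{(-1)^k\gamma_k\}$ is nonnegative. Descartes' rule then shows that $g_\gamma$ has at most one positive zero or at most one negative zero.

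Finally, reversal identifies the map $T$ of Conjecture \ref{BLSconj} with $T_\gamma$ on $V_{n,1}$. If $g_\gamma=\prod_{i=1}^d(1+y_ix)$, where some $y_i$ may be $0$, then
\[
T[(t-1)^{n-1}(t+n-1)]=t^dg_\gamma(-1/t)=\prod_{i=1}^d(t-y_i).
\]
So the condition in the conjecture is the condition on $g_\gamma$ stated above.
\end{proof}

Through the correspondence found in \cite{BLS}, this says that hyperbolicity of a hook-shaped form is decided on a single line.

\begin{cor}\label{hook}
Let $\Phi$ be a hook-shaped form of degree $d$ in $n$ variables, with $2\leq d\leq n$ and $\Phi(\one)\neq0$. Then $\Phi$ is hyperbolic if and only if the polynomial $\Phi(\tau-1,\tau,\dots,\tau)$ is real-rooted and has at most one zero greater than $1/n$ or at most one zero less than $1/n$.
\end{cor}

\begin{proof}
It is enough to test hyperbolicity at points $v$ with $e_1(v)=0$. For these we have $e_1(v+\tau\one)=n\tau$ and $e_k(v+\tau\one)=\sum_i\binom{n-i}{k-i}e_i(v)\tau^{k-i}$. Hence there is a sequence $\gamma$, with $\gamma_0=\Phi(\one)$ and $\gamma_i=0$ for $i>d$, such that
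\[
\Phi(v+\tau\one)=\sum_{i\neq1}\gamma_ie_i(v)\tau^{d-i}=\tau^d\,T_\gamma[p_v](1/\tau),\qquad p_v(x)=\prod_{i=1}^n(1+v_ix).
\]
Every generic element of $V_{n,1}$ is a multiple of some $p_v$. By Lemma \ref{dense}, $\Phi$ is hyperbolic if and only if $\gamma$ is an $(n,1)$-multiplier sequence.

Now take $v=(1-n,1,\dots,1)$, so that $T_\gamma[p_v]=g_\gamma$. Write $g_\gamma=\gamma_0\prod_{i=1}^d(1+y_ix)$. Since $n(\tau-1,\tau,\dots,\tau)=v+(n\tau-1)\one$, the zeros of $\Phi(\tau-1,\tau,\dots,\tau)$ are the numbers $(1-y_i)/n$. The result follows from Theorem \ref{zerosum}.
\end{proof}

\subsection{A Half-Degree Principle}
We turn to arbitrary symmetric forms. A nonreal zero imposes two real conditions. The point of the next proof is that an extremal nonreal zero effectively imposes only one.

\begin{thm}\label{half}
Let $\Phi$ be a real symmetric form of degree $d\geq4$ in $n$ variables with $\Phi(\one)\neq0$. Then $\Phi$ is hyperbolic if and only if $\Phi(v+\tau\one)$ is real-rooted for every $v\in\R^n$ with at most $\lfloor d/2\rfloor+1$ distinct coordinates.
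\end{thm}

\begin{proof}
Let $m=\lfloor d/2\rfloor$; we may assume that $n>m+1$. Suppose that $\Phi(v^0+\tau\one)$ has a nonreal zero. Let $\Sigma$ be the set of polynomials $f(z)=\prod_{i=1}^n(z+v_i)$ with $v\in\R^n$ and $e_k(v)=e_k(v^0)$ for $1\leq k\leq m$. Since $m\geq2$, the sum $\sum v_i^2$ is fixed, and $\Sigma$ is compact.

For $f\in\Sigma$ put $H_f(\tau)=\Phi(v+\tau\one)$, a polynomial with leading term $\Phi(\one)\tau^d$. Its coefficients are symmetric forms in $v$ of degree at most $d<2(m+1)$. When they are written in terms of $e_1,\dots,e_n$, no monomial contains two factors of index greater than $m$. Hence $H_f$ is an affine function of the coefficients of $f$ on $\Sigma$.

Among all zeros of all $H_f$ with $f\in\Sigma$, let $\tau_*$ have the largest imaginary part. Then $\operatorname{Im}\tau_*>0$. Among the $f\in\Sigma$ with $H_f(\tau_*)=0$, choose one for which $\sum f_k^2$ is largest. It suffices to show that $f$ has at most $m+1$ distinct zeros.

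Suppose that it has $\nu\geq m+2$ of them, and write $f=qw$, where $w$ has these as simple zeros. Let $E$ be the two-dimensional space of real polynomials of degree at most $1$. For $r\in E$ we have $\deg(qr)\leq n-\nu+1\leq n-m-1$. By Lemma \ref{perturb}(i), $f+qr\in\Sigma$ for all small $r\in E$. Moreover,
\[
H_{f+qr}(\tau)=H_f(\tau)+\Lambda_\tau(r),
\]
where $\Lambda_\tau:E\to\C$ is $\R$-linear and depends continuously on $\tau$.

If $\Lambda_{\tau_*}(r)=0$ for some $r\neq0$, then $\tau_*$ is a zero of $H_{f+\epsilon qr}$ for small $\epsilon$ of either sign. This contradicts the choice of $f$, by strict convexity. Otherwise $\Lambda_{\tau_*}$ is invertible. For $\tau=\tau_*+i\eta$ with $\eta>0$ small, the polynomial $r=-\Lambda_\tau^{-1}(H_f(\tau))$ is then defined and small, and $H_{f+qr}(\tau)=0$. This contradicts the choice of $\tau_*$.
\end{proof}

For nonnegativity of symmetric forms, $\lfloor d/2\rfloor$ distinct coordinates are enough \cite{Timofte,Riener}. For hyperbolicity the extra one is needed.

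\begin{prop}\label{sharp}
Let $d\geq4$ and $m=\lfloor d/2\rfloor$. There is a symmetric form $\Phi$ of degree $d$ in $m+1$ variables, with $\Phi(\one)\neq0$, which is not hyperbolic, although $\Phi(v+\tau\one)$ is real-rooted whenever $v$ has at most $m$ distinct coordinates.
\end{prop}

\begin{proof}
Multiplication by $e_1$ reduces the case $d=2m+1$ to the case $d=2m$. Write a point of $\R^{m+1}$ as $v+\tau\one$ with $e_1(v)=0$, and put $\pi_k=\sum_iv_i^k$. Then $\tau$ and $\pi_k$ are symmetric forms of degrees $1$ and $k$.

Fix $v^0$ with distinct coordinates, $e_1(v^0)=0$ and $\pi_2(v^0)=1$, and let $c_k=\pi_k(v^0)$. If $m=2$, take $v^0=(1,0,-1)/\sqrt2$ and set
\[
U=\tau,\qquad R=\pi_2-\tau^2,\qquad B=\pi_3,\qquad F=0 .
\]
If $m\geq3$, set
\begin{gather*}
U=\tau^2-\pi_2,\qquad R=\prod_{k=2}^{m-1}(k^2\pi_2-\tau^2),\\
B=\tau^{m-3}(\pi_{m+1}-c_{m+1}\tau^{m+1}),\qquad F=\sum_{k=3}^m\tau^{2m-2k}(\pi_k-c_k\tau^k)^2 .
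\end{gather*}
In both cases
\[
\Phi=U^2R+\delta\,UB-\delta^2(F-\epsilon\pi_2^m)
\]
is a symmetric form of degree $2m$, and $\Phi(\one)\neq0$ for fixed $\epsilon$ and small $\delta$. By homogeneity we need only consider $v$ with $\pi_2=1$, the case $v=0$ being trivial.

For such $v$, the polynomial $U^2R$ in $\tau$ is real-rooted. The zeros of $R$ are simple. Each zero $\tau_0$ of $U$ (namely $0$ if $m=2$, and $\pm1$ otherwise) is a double zero of $U^2R$, and $R(\tau_0)>0$. Substitute $\tau=\tau_0+\delta z$. As $\delta\to0$, we have
\[
\delta^{-2}\Phi\longrightarrow R\,(U')^2z^2+B\,U'z-(F-\epsilon)
\]
locally uniformly in $z$ and uniformly in $v$. Here $U'=\partial U/\partial\tau$, and all coefficients are evaluated at $\tau_0$. The discriminant of this quadratic has the sign of
\[
\Delta(v,\tau_0)=B^2+4RF-4R\epsilon .
\]

The quantity $B^2+4RF$ is nonnegative. It vanishes at $(v,\tau_0)$ only if $v$ or $-v$ has the same first $m+1$ power sums as $v^0$, and so is a permutation of $v^0$. It is therefore bounded away from $0$ on the compact set $W$ of those $v$ which have a repeated coordinate. Fix $\epsilon>0$ so small that $\Delta>0$ on $W$ for each $\tau_0$.

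For small $\delta>0$, uniformly in $v\in W$, each double zero of $U^2R$ then splits into two real zeros of $\Phi(v+\tau\one)$, and each simple zero stays real. So $\Phi(v+\tau\one)$ is real-rooted for all $v\in W$. On the other hand, $\Delta(v^0,\tau_0)=-4R\epsilon<0$ at $\tau_0=0$ if $m=2$, and at $\tau_0=1$ if $m\geq3$. By Hurwitz' theorem, $\Phi(v^0+\tau\one)$ has a nonreal zero for small $\delta>0$.
\end{proof}

\section{Open questions}

For $j=1$ and $\gamma_0\neq0$, the signs of an $(n,j)$-multiplier sequence are constant or alternating. Our proof of this used the polynomials $x^k(1-x^2)$, and for $2\leq j\leq n-2$ these do not relate $\gamma_{j-2}$ to $\gamma_{j+2}$.

\begin{qn}
For $2\leq j\leq n-2$, which real sequences with $\gamma_{j-2}\gamma_{j+2}<0$ are $(n,j)$-multiplier sequences?
\end{qn}

If the coefficients in a set $J$ of indices are required to vanish, the natural replacement for our test polynomial is $\prod_{j\in J}(j-xD)(1+x)^n$. This need not be real-rooted when $|J|\geq2$.

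\begin{qn}
For which sets $J$ can the nonnegative sequences that preserve real-rootedness on $\bigcap_{j\in J}V_{n,j}$ be characterized by finitely many test polynomials?
\end{qn}

The hyperbolicity cones of symmetric cubics are spectrahedral \cite{BLS}. Corollary \ref{hook} lists all hook-shaped hyperbolic forms, but the proof gives no determinantal representation for them.

\begin{qn}
Is the hyperbolicity cone of every hook-shaped hyperbolic form spectrahedral?
\end{qn}

\end{document}
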